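# Finite Axiomatizability in the Monadic Theory of Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah conjectured in 1975 that a single monadic sentence axiomatizes the monadic theory of the rational order among all chains. We refute this conjecture in ZFC: every monadic sentence true in $\mathbb Q$ is true in some set of reals that has a different monadic theory. We then classify the countable chains whose monadic theory is finitely axiomatizable. They are exactly the chains built from one point by finite sums and by multiplication by $\omega$ and $\omega^*$.

## 1. Introduction: The Axiomatization Problem

**Definition 1.** A *chain* is a nonempty linear order. Its *monadic theory* is its theory in the language of $<$ with quantifiers over points and over arbitrary sets of points. Two chains are *equivalent* if they have the same monadic theory.

**Definition 2.** A chain $N$ is *finitely axiomatizable* if it satisfies a monadic sentence $\psi$ such that every chain satisfying $\psi$, of any cardinality, is equivalent to $N$.

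**Definition 3.** The Läuchli–Leonard class $\mathbf M$ [LaLe] is the closure of the one-point chain under $N+N'$, $N\cdot\omega$, $N\cdot\omega^*$ and shuffles. A *shuffle* of $N_1,\dots,N_r$ is a sum indexed by $\mathbb Q$ in which every summand is some $N_i$ and each $N_i$ occurs densely.

In the introduction of [Sh], Shelah conjectured that every member of $\mathbf M$ is finitely axiomatizable, and noted that the case of $\mathbb Q$ suffices. We prove the following in ZFC.

**Main Theorem.** *$\mathbb Q$ is not finitely axiomatizable. A countable chain is finitely axiomatizable iff it is a scattered member of $\mathbf M$.*

The chains equivalent to $\mathbb Q$ were analysed by Gurevich and Shelah [Gu], [GuSh1] through a sequence of conditions called $p$-modesty. The conjecture fails if no single $p$ suffices. Under the continuum hypothesis this is so, by a recursion of length $\omega_1$, and the resulting refutation belongs to their work. As far as we know, there was no refutation in ZFC. The continuum hypothesis was removed from the undecidability of the real line in [GuSh2]. The difficulty here is that we must treat all dense subchains, including the nowhere dense ones, while fewer than continuum many nowhere dense closed sets may cover a perfect set.

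Our new tool is a family of closed sets that encode their own trees in such a way that certain of their points can recover the code (§5). It lets us treat continuum many closed sets as if there were fewer than $\mathfrak d$ of them, where $\mathfrak d$ is the dominating number.

Several ingredients are not new. Theorem 3.3 is essentially due to [Sh] and [GuSh1]. Since our definition of modesty is a variant of theirs, we prove it in the appendix. Lemma 5.2 is a many-colour form of the lower bound $\mathfrak d$ for homogeneity numbers in [GGK]. Taking one point from each fibre of a continuous map, and thinning along an almost disjoint family, are standard devices for constructing Marczewski null sets.

## 2. Modest Chains

**Definition 2.1.** A chain is *dense* if it has no endpoints and no two consecutive points. A point $y$ of a dense chain $Y$ is a *left limit* of $Z\subseteq Y$ if every interval $(u,y)$ of $Y$ meets $Z$. *Right limits* are defined symmetrically.

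**Definition 2.2.** Let $p\ge1$. A chain $M$ is *$p$-modest* if the following holds. Whenever a subchain $Y\subseteq M$ is a dense chain and $X_1,\dots,X_p$ are dense subsets of $Y$, there is a nonempty $Z\subseteq X_1\cup\dots\cup X_p$ such that, in $Y$:

(a) every point of $Z$ is both a left and a right limit of each $Z\cap X_i$;

(b) no point of $Y\setminus Z$ is a left or a right limit of $Z$.

**Fact 2.3.** *For each $p$, being $p$-modest is expressed by a monadic sentence. It passes to subchains and implies $p'$-modesty for $p'\le p$. Every countable chain is $p$-modest.*

**Proof.** The last statement is part of Lemma 4.7. The others are immediate. ∎

## 3. Composition Theorems

**Definition 3.1.** A *word* over a finite alphabet $\Sigma$ is a chain with a letter of $\Sigma$ at each point. For a finite sequence $\bar k$ of positive integers we define its *$\bar k$-type* by induction on the length of $\bar k$.

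For the empty sequence, the type records which letters occur, and for which letters $a,b$ some $a$ precedes some $b$. The $k^\frown\bar k$-type of $w$ is the set of $\bar k$-types of its *refinements*, that is, of the words over $\Sigma\times k$ that project to $w$.

There are finitely many $\bar k$-types over $\Sigma$. Every monadic sentence is decided by the $\bar k$-type for some $\bar k$. To see this, put it in prenex form with set variables only and with the atomic formulas $X\subseteq Y$ and "some point of $X$ precedes some point of $Y$".

**Theorem 3.2** (composition theorem, [Sh, Theorem 2.4]). *For every $\Sigma$ and $\bar k$ there is $\bar k'$ of the same length with the following property. The $\bar k$-type of a sum $\sum_{i\in I}w_i$ of words over $\Sigma$ is determined by the $\bar k'$-type of the word on $I$ whose letter at $i$ is the $\bar k$-type of $w_i$.*

**Proof.** For the empty sequence this is clear. The $k^\frown\bar k$-type of $w_i$ is a set of $\bar k$-types. Refining the sum amounts to choosing one member of this set for each $i$, and this choice is a refinement of the word on $I$. The type of a refinement shows whether it is such a choice, since it shows which letters occur. Now apply the induction hypothesis. ∎

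Let $\mathcal K_p(\Sigma)$ be the class of words over $\Sigma$ whose chain is dense, $p$-modest and embeddable in $\mathbb R$, and in which every letter of $\Sigma$ occurs densely.

**Theorem 3.3.** *For every $\Sigma$ and $\bar k$ there is $p$ such that all members of $\mathcal K_p(\Sigma)$ have the same $\bar k$-type.*

**Proof.** See A.2 in the appendix. ∎

It remains to find, for each $p$, a $p$-modest chain of reals that is not $q$-modest for some larger $q$. This takes §§4–6.

## 4. Fusion

**Notation.** We order $2^\omega$ lexicographically and put $\mathfrak c=2^{\aleph_0}$. For a node $t\in2^{<\omega}$, $[t]$ is the set of its infinite extensions. For $x\ne y$, $\Delta(x,y)$ is the first place where they differ, and $\Delta(x,x)=\omega$.

For a closed set $F$, $T_F$ is the tree of initial segments of its points. Its *splitting nodes* are the nodes $x{\restriction}\Delta(x,y)$ for distinct $x,y\in F$.

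We fix strictly increasing functions $\langle f_\xi:\xi<\mathfrak d\rangle$ with $f_\xi(n)>n$, such that every function $\omega\to\omega$ is everywhere below one of them.

**Definition 4.1.** (1) A *scheme* consists of a countable set $Y\subseteq2^\omega$ of *anchors*, a finite nonempty $A_0\subseteq Y$, and, for each $y\in Y$, a finite nonempty set of *tasks owned by $y$*. A task $\tau$ owned by $y$ has an infinite set $\Lambda_\tau\subseteq\omega$ of *levels*. For each $n\in\Lambda_\tau$ it has a finite nonempty *target* $A_\tau(n)\subseteq Y$, all of whose members $u$ satisfy $\Delta(u,y)=n$.

(2) A *run* of the scheme proceeds in $\omega$ steps. At step $k$ we *serve* a task $\tau$ owned by a member of $A_k$, at a level $n_k\in\Lambda_\tau$, and put $A_{k+1}=A_k\cup A_\tau(n_k)$. The level $n_k$ must exceed the earlier levels and all $\Delta(u,v)$ for distinct $u,v\in A_k$.

The members of $\bigcup_kA_k$ are the *used* anchors. Every task of a used anchor must be served infinitely often. The *outcome* of the run is the closure $P$ of the set of used anchors.

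Runs exist by bookkeeping, and at each step we may take $n_k$ as large as we wish.

**Fact 4.2.** *(1) For $x\in P$ and $k<\omega$ there is a unique $x_k\in A_k$ with $x{\restriction}n_k=x_k{\restriction}n_k$. If $x_{k+1}\ne x_k$, then $x_k$ owns the task served at step $k$, and $\Delta(x,x_k)=n_k$.*

*(2) $P$ is perfect. Each of its splitting nodes is a splitting node of $A_0$ or of a target, or has the form $y{\restriction}n_k$ where $y$ is the owner at step $k$.*

**Proof.** An anchor added at a step $l\ge k$ agrees below $n_k$ with an older anchor, and the members of $A_k$ are distinct below $n_k$. This gives (1). Every used anchor is a limit of other used anchors, so $P$ is perfect. Distinct $x,x'\in P$ split where $x_k,x'_k$ do, for all large $k$. This gives (2). ∎

**Lemma 4.3.** *Let $\mathcal G$ be a set of fewer than $\mathfrak d$ functions $\omega\to\omega$. There is a function $h$ with the following property. If $\langle n_k\rangle$ is strictly increasing, $n_{k+1}\ge h(n_k)$ for all $k$, and $g\in\mathcal G$, then $n_{k+1}\ge g(n_k)$ for infinitely many $k$.*

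**Proof.** We may assume that the members of $\mathcal G$ are increasing. Choose an increasing $h$ such that, for each $g\in\mathcal G$, we have $h(n)>g(g(n))$ for infinitely many $n$. Take such an $n$, with $n_k\le n<n_{k+1}$. If $n_{k+1}\ge g(n)$, then $n_{k+1}\ge g(n_k)$. Otherwise
$$n_{k+2}\ge h(n)>g(g(n))\ge g(n_{k+1}).\qquad∎$$

**Lemma 4.4.** *Given a scheme, a family $\mathcal E$ of fewer than $\mathfrak d$ closed subsets of $2^\omega\times2^\omega$, and a countable $\mathcal E_0\subseteq\mathcal E$, there is a run such that, for each $E\in\mathcal E$, the statement*
$$(*)_k\qquad \text{for all }x,x'\in P,\quad (x,x')\in E\ \Rightarrow\ (x_k,x'_k)\in E$$
*holds for infinitely many $k$. For $E\in\mathcal E_0$ it holds for all but finitely many $k$.*

**Proof.** Let $Y_n$ be the set of anchors that can be reached from $A_0$ by steps at levels $\le n$. It is finite. Choose $g_E(n)$ so large that
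$$[y{\restriction}g_E(n)]\times[y'{\restriction}g_E(n)]$$
misses $E$ whenever $y,y'\in Y_n$ and $(y,y')\notin E$. In any run $A_{k+1}\subseteq Y_{n_k}$, so $n_{k+1}\ge g_E(n_k)$ implies $(*)_{k+1}$.

Take $h$ from Lemma 4.3 for the functions $g_E$, and enlarge it to dominate eventually each $g_E$ with $E\in\mathcal E_0$. Any run with $n_{k+1}\ge h(n_k)$ is as required. ∎

A closed set $F$ can be put into $\mathcal E$ as $F\times2^\omega$. Then $P$ misses $F$ unless $F$ contains a used anchor.

**Definition 4.5.** A *$p$-pattern* is a nonempty countable family $Z$ of pairwise disjoint intervals $z=[z^-,z^+]$ of $2^\omega$, divided into $p$ *sorts*. We allow $z^-=z^+$. For each $z\in Z$ and each sort, some sequence of intervals of that sort must converge to $z^-$ from the left, and another to $z^+$ from the right.

A *subpattern* is a subfamily that is again a $p$-pattern. We write $\operatorname{End}Z$ for the set of endpoints and $\operatorname{cl}Z$ for its closure.

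Call a node $t$ *live* if $[t]$ meets $\operatorname{End}Z$. In that case $[t]$ includes intervals of every sort. The sets
$$\Lambda^-(z)=\{n:z^-(n)=1,\ (z^-{\restriction}n)^\frown0\text{ is live}\},$$
$$\Lambda^+(z)=\{n:z^+(n)=0,\ (z^+{\restriction}n)^\frown1\text{ is live}\}$$
are infinite.

A *scheme for $Z$* has as anchors the endpoints of the members of some $Z_0\subseteq Z$, and $A_0$ is the set of endpoints of one member. For each $z\in Z_0$ and each sort, $z^-$ owns one task. Each target of this task is the set of endpoints of a member of $Z_0$ of that sort lying to the left of $z$. Likewise $z^+$ owns one task for each sort, on the right.

Using the levels $\Lambda^\pm(z)$, we see that every pattern has a scheme. The used anchors of any run are the endpoints of a subpattern.

**Lemma 4.6** (pruning). *Take a run of a scheme for $Z$, with outcome $P$. Let $S\subseteq\omega$ contain, for each task of each used anchor, infinitely many steps at which it is served. Put*
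$$P_S=\{x\in P:x_{k+1}=x_k\text{ for all }k\notin S\}.$$
*Then $P_S=\operatorname{cl}Z_S$ for a subpattern $Z_S$ whose endpoints are the used anchors in $P_S$.*

*Consequently, if $N\subseteq 2^\omega$ and $|N\cap\operatorname{cl}Z|<\mathfrak c$, then some subpattern $Z'$ satisfies $N\cap\operatorname{cl}Z'\subseteq\operatorname{End}Z'$.*

**Proof.** We have $A_0\subseteq P_S$. An anchor added at step $k$ is in $P_S$ iff $k\in S$ and the owner at that step is in $P_S$. So the used anchors in $P_S$ are the endpoints of a subpattern. The set $P_S$ is closed because $x\mapsto x_k$ is locally constant. Each $x\in P_S$ is the limit of the anchors $x_k\in P_S$. This proves the first statement.

For the second, take any run. List the tasks of its used anchors as $\tau_0,\tau_1,\dots$, each infinitely often. Assign distinct steps $s(t)$ to the nodes $t$ so that $\tau_{|t|}$ is served at step $s(t)$. The sets $S_b=\{s(b{\restriction}n):n<\omega\}$, for $b\in2^\omega$, are admissible and almost disjoint. A point in two different sets $P_{S_b}$ has $x_k$ eventually constant, so it is a used anchor. Hence for some $b$ the set $P_{S_b}$ meets $N$ only in used anchors. ∎

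**Lemma 4.7.** *Let $M\subseteq2^\omega$. Suppose that every $p$-pattern has a subpattern whose closure meets $M$ in fewer than $\mathfrak c$ points. Then $M$ is $p$-modest. In particular, every countable chain is $p$-modest.*

**Proof.** Let $Y,X_1,\dots,X_p$ be as in 2.2. By shrinking, we may assume that the $X_i$ are countable and disjoint. For $y\in Y$ put
$$y^-=\sup\{u\in Y:u<y\},\qquad y^+=\inf\{u\in Y:u>y\},$$
computed in $2^\omega$. The intervals $[y^-,y^+]$ are pairwise disjoint, since $Y$ is a dense chain. Only countably many are nondegenerate; let $C$ be the set of their endpoints. Then $y^\pm\in M\cup C$ for every $y\in Y$.

The intervals with $y\in X_i$, given the sort $i$, form a $p$-pattern. By the hypothesis and 4.6, it has a subpattern $Z'$ with
$$(M\cup C)\cap\operatorname{cl}Z'\subseteq\operatorname{End}Z'.$$
Let $Z$ be the corresponding subset of $\bigcup_iX_i$. Clause 2.2(a) is clear. If $y\in Y$ is a left limit of $Z$, then $y^-\in\operatorname{cl}Z'$, so $y^-\in\operatorname{End}Z'$. By disjointness of the intervals, $y\in Z$. Right limits are treated in the same way, and 2.2(b) follows.

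The last statement holds because every countable chain embeds in $2^\omega$. ∎

## 5. Closed Sets That Encode Themselves

Fix $p$ and put $q=3p+1$. Fix disjoint countable dense sets $D_0,\dots,D_{q-1}\subseteq2^\omega$ containing no eventually constant sequence. Enumerate their union without repetition as $D=\{d_\nu:\nu<\omega\}$.

**Definition 5.1.** The *colour* of a node $t$ is the $j<q$ such that the first $d_\nu$ extending $t$ belongs to $D_j$. Thus all sufficiently long initial segments of a point of $D_j$ have colour $j$.

A nonempty closed set $F$ is *deficient* if some colour occurs at none of its splitting nodes. It is *full* if every node of $T_F$ extends to splitting nodes of $F$ of all colours.

**Lemma 5.2.** *A full set is not covered by fewer than $\mathfrak d$ deficient sets.*

**Proof.** We prove the following by induction on $m\le q$. Suppose $F\neq\emptyset$ is closed and every node of $T_F$ extends to splitting nodes of all colours $<m$. Suppose $|\mathcal F|<\mathfrak d$ and each member of $\mathcal F$ is a closed set whose splitting nodes omit some colour $<m$. Then $\mathcal F$ does not cover $F$.

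For $m=0$ the family is empty. For the step from $m$ to $m+1$, shrink $F$ to a perfect set whose splitting nodes, along each branch, have the colours $0,\dots,m$ in cyclic order. Let $\mathcal F_0$ consist of the members of $\mathcal F$ that omit a colour $<m$. The induction hypothesis applies to each nonempty $F\cap[t]$. So there is a countable dense $Y\subseteq F$ missing $\bigcup\mathcal F_0$.

Make $Y$ a scheme, with $A_0$ a singleton. Each $y$ owns one task, whose levels are the $n$ for which $y{\restriction}n$ is a splitting node of $F$ of colour $m$. The target is a single point of $Y$ on the other side of that node.

By 4.4 some outcome $P\subseteq F$ misses $\bigcup\mathcal F_0$. All splitting nodes of $P$ have colour $m$, so each remaining member of $\mathcal F$ meets $P$ in at most one point. Since $|P|=\mathfrak c\ge\mathfrak d$, the set $P$ is not covered. ∎

**Definition 5.3.** List the finite subsets of $2^{<\omega}$ as $\sigma_0,\sigma_1,\dots$, each infinitely often. Let $\eta<\mathfrak d$.

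(1) Put $I^\eta_i=[f_\eta^{\,i}(0),f_\eta^{\,i+1}(0))$, where the exponents denote iteration. For $n\in I_i^\eta$ put $\operatorname{code}_\eta(n)=\sigma_i$.

(2) A point $x$ *$\eta$-waits at $\nu$* if $d_\nu\in D_0$ and $f_\eta(\nu)\le\Delta(x,d_\nu)<\omega$. It is *$\eta$-patient* if it $\eta$-waits at infinitely many $\nu$.

(3) For a nonempty closed $F$, let $F^\eta$ be the set of $x\in F$ such that
$$\operatorname{code}_\eta(\Delta(x,d_\nu))=T_F\cap2^{\le\nu}$$
whenever $x$ $\eta$-waits at $\nu$.

(4) Let $E_\eta$ be the set of pairs $(x,x')$ such that $x,x'\in F^\eta$ for some deficient $F$.

**Lemma 5.4.** *$E_\eta$ is symmetric and closed. If $x$ is $\eta$-patient, then $\{x':(x,x')\in E_\eta\}$ is included in one deficient set.*

**Proof.** The trees $T_F$ form a compact subspace of $2^{2^{<\omega}}$. Deficiency is a closed condition on $T_F$, and $x\in F^\eta$ is a closed condition on $(T_F,x)$. So $E_\eta$ is a projection of a compact set.

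If $x$ is $\eta$-patient and $x\in F^\eta$, then $x$ determines $T_F\cap2^{\le\nu}$ for infinitely many $\nu$. Hence it determines $F$. ∎

**Proposition 5.5.** *Every $p$-pattern $Z$ has a subpattern whose closure is included in $F^\eta$, for some deficient $F$ and some $\eta<\mathfrak d$.*

**Proof.** *Step 1: finding $F$.* For $z\in Z$ choose a colour $c^-(z)$ taken by $z^-{\restriction}n$ for infinitely many $n\in\Lambda^-(z)$. Choose $c^+(z)$ similarly. Let $c^0(z)$ be the colour of $z^-{\restriction}\Delta(z^-,z^+)$, or $0$ if $z^-=z^+$.

Call $X\subseteq Z$ *dense above* a live node $t$ if $[s]$ includes a member of $X$ for every live $s\supseteq t$. Each sort is dense above every live node. If a set that is dense above $t$ is split into finitely many parts, one part is dense above some live extension of $t$. Apply this to the sorts one after another. We get a live $t$ and subsets $X_i$ of the respective sorts, each dense above $t$, such that $(c^-,c^+,c^0)$ is constant on each $X_i$.

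Form a scheme for $Z$ from the members of $\bigcup_iX_i$ included in $[t]$. For the tasks of $z^\pm$, allow only those $n\in\Lambda^\pm(z)$ with $n\ge|t|$ for which $z^\pm{\restriction}n$ has colour $c^\pm(z)$. By 4.2(2), the splitting nodes of any outcome have at most $3p<q$ colours.

Apply 4.4 to the singletons $\{d\}$, $d\in D$. We obtain a run whose outcome $F$ is deficient and meets $D$ only in used anchors.

*Step 2: finding $\eta$.* For $d_\nu\in D_0$ define $g(\nu)$ as follows. If $d_\nu\notin F$, choose it so that $[d_\nu{\restriction}g(\nu)]$ misses $F$. If $d_\nu\in F$, put $g(\nu)=n_k$, where $k$ is least with $d_\nu\in A_k$.

For each task $\tau$ of a used anchor, let $L_\tau$ be the infinite set of levels at which it is served. Choose $\eta$ such that $f_\eta$ bounds $g$ and, for each $\tau$, we have $f_\eta(n)>\min(L_\tau\setminus n)$ for almost all $n$. Then each $L_\tau$ meets almost all the intervals $I_i^\eta$. In particular, every code is taken infinitely often on $L_\tau$.

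*Step 3: pruning.* Let $S$ be the set of steps $k$ at which either the owner is not in $D_0$, or the owner is $d_\nu\in D_0$ and
$$\operatorname{code}_\eta(n_k)=T_F\cap2^{\le\nu}.$$
By Step 2, Lemma 4.6 applies to $S$. We check that $\operatorname{cl}Z_S\subseteq F^\eta$.

Suppose $x\in\operatorname{cl}Z_S$ $\eta$-waits at $\nu$. Since $\Delta(x,d_\nu)\ge g(\nu)$, the point $d_\nu$ is a used anchor, and $x_k=d_\nu$ for the $k$ with $g(\nu)=n_k$. As $x\ne d_\nu$, there is a first $l\ge k$ with $x_{l+1}\ne x_l$. Then $l\in S$, the owner at step $l$ is $d_\nu$, and $\Delta(x,d_\nu)=n_l$. So the code is the required one. ∎

## 6. A Chain That Is $p$-Modest but Not $q$-Modest

**Definition 6.1.** A nonempty closed set $B$ is *rich* if each $D_j\cap B$ is dense in $B$.

A rich set $B$ is *$f$-rich* if the following hold for every $n$, every $t\in T_B$ with $|t|\le n$, and every $j<q$:

(i) $t$ extends to a splitting node of $B$ of colour $j$ and length $<f(n)$;

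(ii) $t$ extends to some $d_\nu\in D_j\cap B$ with $\nu<f(n)$, all of whose initial segments of length $\ge f(n)$ have colour $j$.

A rich set is perfect. It is also full, since each point of $D_j\cap B$ passes through arbitrarily long splitting nodes of $B$. So every rich set is $f_\xi$-rich for some $\xi<\mathfrak d$.

**Lemma 6.2.** *There are pairwise disjoint compact sets $K_\xi\subseteq2^\omega\setminus D_0$ and continuous maps $\pi_\xi:K_\xi\to\{1,2\}^\omega$, for $\xi<\mathfrak d$, such that:*

*(1) every point of $K_\xi$ is $\eta$-patient for all $\eta<\xi$;*

*(2) if $B$ is $f_\xi$-rich and $b\in\{1,2\}^\omega$, then $B\cap\pi_\xi^{-1}(b)$ includes a full set.*

**Proof.** We use recursion on $\xi$, and write $f=f_\xi$. For $\eta<\xi$ and $d_\nu\in D_0$ choose $r_\eta(\nu)$ such that $[d_\nu{\restriction}r_\eta(\nu)]$ misses $K_\eta$. Put
$$g_\eta(n)=f_\eta(f^3(n))+\max\bigl(\{0\}\cup\{r_\eta(\nu):\nu<f^3(n),\ d_\nu\in D_0\}\bigr).$$
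By 4.3 there is a sequence $0=a_0<a_1<\cdots$ with $a_{k+1}\ge f^2(a_k)$ such that, for each $\eta<\xi$, we have $a_{k+1}\ge g_\eta(a_k)$ for infinitely many $k$.

Let $K_\xi$ consist of the points $x$ such that, for every $k$:

- the colour of $x{\restriction}f^2(a_k)$ is $1$ or $2$;
- $x$ agrees below $a_{k+1}$ with some $d_\nu\in D_0$ with $\nu<f^3(a_k)$.

Let $\pi_\xi(x)(k)$ be the colour in the first clause. Then $K_\xi$ is closed and $\pi_\xi$ is continuous. The first clause shows that $K_\xi$ misses $D_0$.

Let $x\in K_\xi$ and $\eta<\xi$. If $a_{k+1}\ge g_\eta(a_k)$, the second clause shows that $x\notin K_\eta$, and that $x$ $\eta$-waits at some $\nu$ with $\Delta(x,d_\nu)\ge a_{k+1}$. This happens for infinitely many $k$, and therefore for infinitely many $\nu$. So we have disjointness and (1).

For (2) we build a subtree of $T_B$, starting from the empty node. Suppose a node of length $a_k$ has been chosen.

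- By 6.1(i), extend it to a splitting node of $B$ of colour $k \bmod q$ and length $<f(a_k)$. Extend both successors of that node, within $T_B$, to length $f(a_k)$.
- By 6.1(ii), extend each of the two nodes to a node of $T_B$ of length $f^2(a_k)$ and colour $b(k)$.
- By 6.1(ii) again, continue each up to length $a_{k+1}$ along some $d_\nu\in D_0\cap B$ with $\nu<f^3(a_k)$.

The branches of this subtree form a full subset of $B\cap\pi_\xi^{-1}(b)$. ∎

There are $\mathfrak c$ rich sets. For each rich $B$ choose $\xi(B)$ such that $B$ is $f_{\xi(B)}$-rich. Choose also $b_B\in\{1,2\}^\omega$, with different values for different $B$. The closed sets
$$\Phi_B=\pi_{\xi(B)}^{-1}(b_B)$$
are then pairwise disjoint.

**Lemma 6.3.** *For every rich $B$ there is a perfect $X_B\subseteq B\cap\Phi_B$ such that no two distinct points of $X_B$ are $E_\eta$-related for any $\eta<\xi(B)$.*

**Proof.** Let $C\subseteq B\cap\Phi_B$ be full. Enumerate $T_C$, and successively choose $y_t\in C\cap[t]$ for $t\in T_C$. We require $y_t$ to differ from the finitely many earlier points, and not to be $E_\eta$-related to any of them for any $\eta<\xi(B)$.

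The earlier points are $\eta$-patient by 6.2(1). So by 5.4 the excluded points lie in fewer than $\mathfrak d$ deficient sets. The set $C\cap[t]$ is full, so by 5.2 the choice is possible.

Make $\{y_t:t\in T_C\}$ a scheme, with $A_0$ a singleton. Each anchor $y$ owns one task, whose levels are the $n$ for which $y{\restriction}n$ is a splitting node of $C$. The target is a single anchor on the other side of that node.

Let $X_B$ be the outcome given by 4.4 for the relations $E_\eta$, $\eta<\xi(B)$. If $x\ne x'$ are in $X_B$, then $x_k\ne x'_k$ for all large $k$, and distinct anchors are unrelated. So $(x,x')\notin E_\eta$. ∎

**Proposition 6.4.** *Every $p$-pattern has a subpattern $Z^*$ such that $|X_B\cap\operatorname{cl}Z^*|\le1$ for all but countably many rich $B$.*

**Proof.** By 5.5, pass to a subpattern $Z$ with $\operatorname{cl}Z\subseteq F^\eta$ and $F$ deficient. Any two points of $\operatorname{cl}Z$ are $E_\eta$-related. So by 6.3 the conclusion already holds for all $B$ with $\xi(B)>\eta$.

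For $\xi\le\eta$ consider the closed relation
$$R_\xi=\{(x,x')\in K_\xi\times K_\xi:\pi_\xi(x)=\pi_\xi(x')\}.$$
Since the $K_\xi$ are disjoint, only countably many of them meet $\operatorname{End}Z$. Apply 4.4 to a scheme for $Z$ and the relations $R_\xi$, $\xi\le\eta$. Let $\mathcal E_0$ consist of those for which $K_\xi$ meets $\operatorname{End}Z$. Write the outcome as $\operatorname{cl}Z^*$. It misses every other $K_\xi$ with $\xi\le\eta$.

Suppose that $\xi(B)=\xi\le\eta$ and that $x\ne x'$ belong to $\Phi_B\cap\operatorname{cl}Z^*$. Then $R_\xi\in\mathcal E_0$. So for all large $k$ the anchors $x_k,x'_k$ are distinct and lie in a common fibre of $\pi_\xi$.

By 4.2(1), at most one of two distinct anchors changes in passing from $k$ to $k+1$. Hence this fibre is eventually independent of $k$. It is closed, so it contains $x$ and equals $\Phi_B$. Thus $\Phi_B$ meets the countable set $\operatorname{End}Z$, which can happen for only countably many $B$. ∎

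**Theorem 6.5.** *For every $p\ge1$ there is a dense chain, embeddable in $\mathbb R$, that is $p$-modest and not $(3p+1)$-modest.*

**Proof.** List the rich sets without repetition as $\langle B_i:i<\mathfrak c\rangle$, and the $p$-patterns as $\langle Z_j:j<\mathfrak c\rangle$. Take $Z_j^*$ from 6.4.

Since $\operatorname{cf}\mathfrak c>\omega$, we can recursively choose distinct ordinals $s(j)<\mathfrak c$ such that
$$|X_{B_i}\cap\operatorname{cl}Z_j^*|\le1\quad\text{for all }i\ge s(j).$$
For each $i<\mathfrak c$ choose
$$w_i\in X_{B_i}\setminus\Bigl(D\cup\bigcup\{\operatorname{cl}Z_j^*:s(j)\le i\}\Bigr)$$
that is not eventually constant. This is possible because fewer than $\mathfrak c$ points of the perfect set $X_{B_i}$ are excluded.

Put $M=D\cup\{w_i:i<\mathfrak c\}$. This set is dense in $2^\omega$ and contains no eventually constant sequence. So it is a dense chain, binary expansion embeds it in $\mathbb R$, and its order topology is the subspace topology. We have
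$$M\cap\operatorname{cl}Z_j^*\subseteq D\cup\{w_i:i<s(j)\},$$
so $M$ is $p$-modest by 4.7.

Suppose $M$ were $q$-modest. Apply the definition to $Y=M$ and $D_0,\dots,D_{q-1}$, obtaining $Z\subseteq D$. By 2.2(a), the closure of $Z$ in $2^\omega$ is a rich set $B_i$. Then $w_i\in M\setminus Z$ is a left or a right limit of $Z$, contradicting 2.2(b). ∎

## 7. Finitely Axiomatizable Chains

**Theorem 7.1.** *Every monadic sentence true in $\mathbb Q$ is true in a set of reals that is not equivalent to $\mathbb Q$. Hence $\mathbb Q$ is not finitely axiomatizable.*

**Proof.** Let $\psi$ be true in $\mathbb Q$ and decided by $\bar k$-types. Take $p$ from 3.3 for $\bar k$ and a one-letter alphabet, and take $M$ from 6.5. Both $M$ and $\mathbb Q$ are in the class $\mathcal K_p$, so $M\models\psi$. The sentence expressing $(3p+1)$-modesty holds in $\mathbb Q$ and fails in $M$. ∎

**Theorem 7.2.** *A countable chain $N$ is finitely axiomatizable iff it is a scattered member of $\mathbf M$.*

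**Proof.** *$N$ is not scattered.* Let $\psi$ be true in $N$ and decided by $\bar k$-types. Identify two points of $N$ when the interval between them is scattered. The quotient has more than one point and no consecutive points. Label each class by its $\bar k$-type. By minimizing the set of labels that occur, choose an open interval $J$ of the quotient in which every occurring label is dense. Let $\Theta$ be the set of these labels.

Take $\bar k'$ from 3.2, take $p$ from 3.3 for $\Theta$ and $\bar k'$, and take $M$ from 6.5. Label $M$ so that every member of $\Theta$ occurs densely. In $N$, replace the sum of the classes in $J$ by a sum over $M$ of chains of the prescribed types. By 3.3 and 3.2, the resulting chain satisfies $\psi$. It contains a copy of $M$, so it is not $(3p+1)$-modest, whereas $N$ is. Thus $\psi$ does not axiomatize $N$.

*$N$ is scattered.* We use two facts from the introduction of [Sh]:

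- every monadic sentence with a countable model has a model in $\mathbf M$;
- every member of $\mathbf M$ is characterized among countable chains, up to isomorphism, by a monadic sentence.

If $\psi$ axiomatizes $N$, then $\psi$ has a model $N'\in\mathbf M$. Then $N$ satisfies the sentence characterizing $N'$, and so $N\cong N'$.

Conversely, let $N\in\mathbf M$. To its characterizing sentence add the monadic statement that the chain is scattered and embeds neither $\omega_1$ nor $\omega_1^*$. By Hausdorff's theorem every such chain is countable. So the conjunction has only the model $N$, up to isomorphism. ∎

## Appendix

The *shape* of a one-point word is its letter. The shape of a longer word records, for each side, whether there is an endpoint and, if so, its letter.

**Lemma A.1.** *Let $w\in\mathcal K_p(\Sigma)$ with $|\Sigma|\le p$. Let $s_1,\dots,s_r$ be shapes over $\Sigma$, not all of them one-point shapes. Then $w=\sum_{j\in\mathbb Q}v_j$, where $\mathbb Q$ is divided into $r$ dense sets and $v_j$ has shape $s_i$ when $j$ is in the $i$-th set.*

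**Proof.** For each letter choose a countable dense set of its occurrences, leaving the complement of the union dense. Apply 2.2 to these sets in each interval of a cofinal and coinitial sequence of consecutive intervals, indexed by $\mathbb Z$. In each interval keep a nonempty part of the resulting set that lies between two points outside it.

The union $Z$ of these parts is countable, cofinal, coinitial and closed in $w$. Each of its points is a two-sided limit of its points of every letter.

Collapse each maximal convex subset of $w\setminus Z$ to a point. There are countably many of these subsets, so we obtain a countable dense chain $Q$. For each letter, the points of $Z$ with that letter are dense in $Q$. It suffices to partition $Q$ as required, with all prescribed endpoints and all one-point summands in $Z$.

Choose the summands one at a time. At each stage keep a nonempty uncovered interval without endpoints before, between and after the chosen summands. In any such interval we can place a summand of any shape, putting its open ends at Dedekind gaps of $Q$. We can also place a summand with more than one point so as to cover any given point of the interval. Alternate between covering the next point of $Q$ and placing summands with all $r$ labels in all uncovered intervals. ∎

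In particular, every interval of such a $w$ contains a Dedekind gap: use the shape without endpoints and cut at the left of a summand.

**Theorem A.2.** *For every $\Sigma$ and $\bar k$ there is $p$ such that all members of $\mathcal K_p(\Sigma)$ have the same $\bar k$-type.*

**Proof.** We use induction on the length of the sequence, for all alphabets at once. The empty sequence is clear. Consider $k^\frown\bar k$.

Let $\Theta$ be the set of $\bar k$-types over $\Sigma\times k$, and take $\bar k'$ from 3.2. Since $\bar k'$ has the same length as $\bar k$, there is $p\ge|\Sigma|$ that works for $\bar k'$ and every nonempty $\Theta_0\subseteq\Theta$.

Put $\mathcal K=\mathcal K_p(\Sigma)$, and let $u$ be a refinement of a member of $\mathcal K$. Call a nonempty convex subset of $u$ without endpoints *good* if every member of $\mathcal K$ has a refinement with the same $\bar k$-type as this subset. We must show that $u$ is good.

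*Step 1.* Suppose a convex set without endpoints is a finite sum of points and good sets, or an alternating sum of points and good sets indexed by $\mathbb Z$. Then it is good. Indeed, any $w'\in\mathcal K$ can be cut in the same way, at points with the required letters and at Dedekind gaps. The pieces without endpoints belong to $\mathcal K$, so we refine each of them and apply 3.2.

*Step 2.* Put $x\sim y$ if every interval $(a,b)$ with
$$\min(x,y)\le a<b\le\max(x,y)$$
is good. By Step 1 this is an equivalence relation with convex classes.

Since $u$ embeds in $\mathbb R$, every convex set without endpoints has a cofinal and coinitial sequence indexed by $\mathbb Z$. So Step 1 also shows that every such set inside a class is good. Thus every convex subset of a class is a finite sum of points and good sets. If there is only one class, we are done.

*Step 3.* Suppose there are several classes. No two are consecutive, since Step 1 would merge them. Choose classes $E<E'$ such that each $\bar k$-type occurring among the classes between them occurs densely there. Let $\Theta_0$ be the set of these types.

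Let $U$ be the union of the classes strictly between two distinct classes in $[E,E']$. The word of the types of these classes belongs to $\mathcal K_p(\Theta_0)$, because its chain embeds in $u$ by choosing representatives. We show that $U$ is good. Fix $w'\in\mathcal K$.

Suppose first that all types in $\Theta_0$ are types of one-point words. They are then letters of $\Sigma\times k$, and they project onto $\Sigma$. Splitting the occurrences of each letter of $w'$ into dense sets, refine $w'$ to a member of $\mathcal K_p(\Theta_0)$.

Otherwise choose one class of each type in $\Theta_0$, and apply A.1 to $w'$ and the shapes of the projections of these classes to $\Sigma$. The interiors of these classes, when nonempty, are good. So each summand of $w'$ can be refined to have the type corresponding to its label. The resulting word of types is countable, and therefore belongs to $\mathcal K_p(\Theta_0)$.

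In both cases the choice of $p$ and Theorem 3.2 give a refinement of $w'$ with the $\bar k$-type of $U$. So $U$ is good.

By Steps 1 and 2, every interval whose ends lie in classes of $[E,E']$ is now good. Hence $E=E'$, a contradiction. ∎
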